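# A SHORT PROOF OF THE ASYMPTOTICS OF COUNTING FUNCTIONS ON DEGENERATING HYPERBOLIC RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact hyperbolic surface $M$ with Laplace eigenvalues $\lambda_n$ has the weighted counting functions

$$N_{M,w}(T)=\sum_{\lambda_n\le T}(T-\lambda_n)^w,\qquad w\ge 0.$$

On a surface with cusps, these functions are obtained from the regularized heat trace by Laplace inversion. Huntley, Jorgenson and Lundelius [HJL] determined their behavior when geodesics are pinched. We give a short proof of their theorem, in a sharper form.

**Theorem.** *Let $M_\ell$ be hyperbolic surfaces of finite volume, with or without cusps, which degenerate to $M_0$. Let $\ell=(\ell_k)$ list the lengths of the oriented pinching geodesics. For $w\ge0$ put $G_{\ell,w}(T)=0$ if $T<1/4$, and otherwise*

$$G_{\ell,w}(T)=\frac{\Gamma(w+1)}{(16\pi)^{1/2}}\sum_{k}\sum_{n=1}^\infty\frac{\ell_k}{\sinh(n\ell_k/2)}\left(\frac{T-1/4}{(n\ell_k/2)^2}\right)^{(w+1/2)/2}J_{w+1/2}\big(n\ell_k\sqrt{T-1/4}\big).$$

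*Then the following hold as $\ell\to0$.*

a) *If $w>0$ and $T>0$, then*
$$N_{M_\ell,w}(T)=G_{\ell,w}(T)+N_{M_0,w}(T)+o(1).$$

b) *If $w\ge0$ and $T>0$, then*
$$N_{M_\ell,w}(T)=G_{\ell,w}(T)+O(1).$$

c) *If $w\ge 0$ and $T\ge1/4$, then*
$$G_{\ell,w}(T)=\frac{\Gamma(w+1)(T-1/4)^{w+1/2}}{(4\pi)^{1/2}\Gamma(w+3/2)}\sum_k\log(1/\ell_k)+O(1).$$

*Both terms $O(1)$ are at most $CT^w(1+T)$ in absolute value, where $C$ depends only on the family.*

In [HJL], part (a) requires $w>3/2$, and the error in (b) is $o(\sum\log(1/\ell_k))$. That proof starts from the estimates of [JL] for heat traces in complex time and descends from large $w$. We start at $w=0$. On compact surfaces, Sturm's theorems show that $N_{M_\ell,0}-G_{\ell,0}$ is bounded. This bound forces weak convergence, which is (a). The same weak convergence carries the bound over to surfaces with cusps. No heat kernel estimates, Tauberian arguments or scattering theory are needed.

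## §1. Heat traces and degenerating families.

All surfaces are oriented, complete, of curvature $-1$ and of finite volume. They may have several components. Closed geodesics $\gamma$ are oriented and need not be primitive. Write $|\gamma|$ for the length of $\gamma$ and $\gamma_*$ for the primitive geodesic which it covers, and set

$$h(\gamma,t)=\frac{|\gamma_*|}{\sinh(|\gamma|/2)}\,e^{-|\gamma|^2/4t}.$$

The *regularized heat trace* of $M$ is

$$\mathrm{STr}K_M(t)=\mathrm{vol}(M)K_{\mathbf h}(t,0)+\frac{e^{-t/4}}{(16\pi t)^{1/2}}\sum_\gamma h(\gamma,t),\qquad t>0,\tag{1.1}$$

where $K_{\mathbf h}(t,0)$ is the diagonal value of the heat kernel of the hyperbolic plane. We use the Selberg trace formula only in the following form [M]: *if $M$ is compact, then $\mathrm{STr}K_M(t)=\sum e^{-\lambda_nt}$.*

Let $\mathcal Lf(t)=\int_0^\infty e^{-tT}f(T)\,dT$. Recall that $\mathcal Lf$ determines $f$ almost everywhere.

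**Definition 1.1.** *For $w>0$, the counting function $N_{M,w}$ is the continuous function whose Laplace transform is $\Gamma(w+1)t^{-w-1}\mathrm{STr}K_M(t)$. The function $N_{M,0}$ is the derivative of $N_{M,1}$.*

These are the functions of [HJL], where the inverse transform is written as a contour integral. At points where $N_{M,1}$ is not differentiable we take its upper right derivative; left or symmetric derivatives would serve equally well below. For compact $M$ we recover the sums in the abstract. For non-compact $M$, existence will come out of the proof.

Let $\mathcal B$ be the space of measurable functions on $(0,\infty)$ with

$$\|f\|=\operatorname*{ess\,sup}_{T>0}\frac{|f(T)|}{1+T}<\infty .$$

Under the pairing $\int fg\,dT$, it is the dual of the separable space $L^1((1+T)dT)$. For $f\in\mathcal B$ and $w>0$, the function

$$I_wf(T)=w\int_0^T(T-u)^{w-1}f(u)\,du$$

is continuous, has Laplace transform $\Gamma(w+1)t^{-w}\mathcal Lf(t)$, and satisfies

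$$|I_wf(T)|\le\|f\|\,T^w(1+T).\tag{1.2}$$

Consequently, for $f\in\mathcal B$,

$$t\mathcal Lf(t)=\mathrm{STr}K_M(t)\ \text{ for all }t>0\quad\Longrightarrow\quad N_{M,w}=I_wf\ \text{ and }\ N_{M,0}=f\ \text{a.e.}\tag{1.3}$$

We use the usual notion of a *degenerating family*. The surfaces $M_\ell$ are connected, of one topological type, and decomposed into pairs of pants according to one pattern. The lengths of $p\ge1$ of the decomposing geodesics, called *pinching*, tend to zero. The lengths and twists along the others converge to those of $M_0$, on which each pinching geodesic is replaced by two cusps. By Gauss–Bonnet, $\mathrm{vol}(M_\ell)=\mathrm{vol}(M_0)$. Throughout, $\ell$ is sufficiently small, and $C$ denotes constants independent of $\ell$ and $T$.

We need two standard geometric facts.

*Collars* ([Bu], Theorems 4.1.1 and 4.4.6). A pinching geodesic of length $a<1$ is the core of an embedded collar

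$$Z_a=[-R,R]\times\mathbf R/\mathbf Z,\qquad ds^2=d\rho^2+a^2\cosh^2\!\rho\,d\theta^2,\qquad a\cosh R=1.$$

In particular $R=\log(1/a)+O(1)$. Each cusp has a neighborhood $[0,\infty)\times\mathbf R/\mathbf Z$ with metric $d\rho^2+e^{-2\rho}d\theta^2$. All these regions are disjoint.

*Convergence of the metrics* ([Ab]; see [Sc], §1, for an explicit construction). For $0<\varepsilon\le1$, remove from these regions all circles $\rho=\text{const}$ of length less than $\varepsilon$. Call the remaining compact surface $M_\ell^\varepsilon$, and define $M_0^\varepsilon$ in the same way. For fixed $\varepsilon$ there are

$$\kappa_\ell\text{-bi-Lipschitz homeomorphisms }\ M_0^\varepsilon\to M_\ell^\varepsilon,\qquad\text{with }\kappa_\ell\to1.\tag{1.4}$$

This expresses the continuous dependence of a truncated pair of pants on its three boundary lengths in $[0,\infty)$. It is an equivalent description of degeneration, and is often taken as the definition.

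Finally, the *degenerating heat trace* $\mathrm{DTr}K_{M_\ell}(t)$ is the contribution to (1.1) of the pinching geodesics and their iterates.

**Remark 1.2.** Each pinching geodesic has two orientations, so its length occurs twice in the list $(\ell_k)$. This agrees with the degenerating trace of [HJL], Proposition 1.3 and Remark 1.4. If each length is listed only once, every sum over $k$ must be doubled.

## §2. Asymptotics of the Bessel series.

From now on we write

$$r=r(T)=\sqrt{\max(T-1/4,\,0)},\qquad\Lambda=\sum_k\log(1/\ell_k).$$

Since $J_{1/2}(z)=\sqrt{2/(\pi z)}\,\sin z$, we have

$$G_{\ell,0}(T)=\frac1{2\pi}\sum_k\sum_{n=1}^\infty\frac{\sin(n\ell_kr)}{n\sinh(n\ell_k/2)},\tag{2.1}$$

which is a continuous function in $\mathcal B$.

**Proposition 2.1.**

a) *We have $G_{\ell,w}=I_wG_{\ell,0}$ for $w>0$, and $t\mathcal LG_{\ell,0}(t)=\mathrm{DTr}K_{M_\ell}(t)$.*

b) *For all $T>0$, we have $|G_{\ell,0}(T)-\Lambda r/\pi|\le C(1+T)$.*

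*Proof.* For $x>0$ let $f_x(T)=\sin(xr)/x=\int_0^r\cos(xs)\,ds$. Fubini's theorem, Poisson's integral for the Bessel function ([Wa], §3.3) and the Gaussian integral give

$$I_wf_x(T)=\int_0^r(r^2-s^2)^w\cos(xs)\,ds=\frac{\sqrt\pi}{2}\,\Gamma(w+1)\Big(\frac{2r}{x}\Big)^{w+1/2}J_{w+1/2}(xr),$$

$$t\mathcal Lf_x(t)=\int_0^\infty e^{-t(1/4+s^2)}\cos(xs)\,ds=\frac{\sqrt\pi}{2\sqrt t}\,e^{-t/4}e^{-x^2/4t}.$$

Put $x=n\ell_k$, multiply by $\ell_k/(2\pi\sinh(x/2))$, and sum over $n$ and $k$. The bound $|f_x|\le r$ justifies termwise integration, and (a) follows.

For (b), fix $a=\ell_k$, assume $r>0$, and put $x=na$. The $n$-th term of (2.1) is

$$\frac r\pi\cdot\frac{e^{-x/2}}{n}\cdot AB,\qquad A=\frac{\sin xr}{xr},\quad B=\frac{x}{1-e^{-x}}.$$

Here $|A|\le1$, $|A-1|\le xr$ and $|B-1|\le x$, so $|AB-1|\le x(1+r)$. Replacing $AB$ by $1$ therefore changes the sum over $n$ by at most

$$\frac{r(1+r)}{\pi}\sum_{n\ge1}ae^{-na/2}\le\frac{2r(1+r)}\pi .$$

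It remains to note that $\sum_{n\ge1}e^{-na/2}/n=-\log(1-e^{-a/2})=\log(1/a)+O(1)$. □

## §3. Counting functions for $w=0$: compact case.

We recall Sturm's theorems ([CL], Chapter 8).

*Oscillation.* Consider a regular Sturm–Liouville problem on a compact interval, with Dirichlet or with Neumann conditions. The number of eigenvalues $\le T$ differs by at most $2$ from the number of zeros of any nontrivial real solution of the equation with parameter $T$.

*Comparison.* Let $v\not\equiv0$ solve $v''+Qv=0$ on an interval, and let $b>0$. If $Q\le0$, then $v$ has at most one zero. If $Q\le b^2$, its zeros are at least $\pi/b$ apart. If $Q>b^2$, it vanishes in every open subinterval of length $\pi/b$.

**Lemma 3.1.** *With either Dirichlet or Neumann conditions, the collar $Z_a$ has $2Rr/\pi+O(1+T)$ eigenvalues $\le T$. The implied constant is absolute.*

*Proof.* On functions $u(\rho)e^{2\pi im\theta}$, $m\in\mathbf Z$, the eigenvalue equation is

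$$u''+\tanh\rho\;u'+(T-V_m)u=0,\qquad V_m=\Big(\frac{2\pi m}{a\cosh\rho}\Big)^2.\tag{3.1}$$

Let $n_m$ be the number of eigenvalues $\le T$ in this mode, and let $u$ be a nontrivial real solution. The function $v=u\sqrt{\cosh\rho}$ has the same zeros and satisfies

$$v''+\big(T-\tfrac14-\tfrac14\operatorname{sech}^2\rho-V_m\big)v=0.\tag{3.2}$$

*The modes $m\ne0$.* Since $a\cosh\rho=\cosh\rho/\cosh R\le2e^{|\rho|-R}$, we have $V_m\ge m^2e^{2(R-|\rho|)}\ge m^2$. Thus $n_m=0$ if $|m|>\sqrt T$. Otherwise put $d_m=\log(\sqrt T/|m|)$. On the interval $|\rho|\le R-d_m$, which may be empty, we have $V_m\ge T$, so $v$ has at most one zero there. The rest of $[-R,R]$ is covered by two intervals of length at most $d_m$, in which the zeros are at least $\pi/\sqrt T$ apart. Hence $n_m\le5+d_m\sqrt T$, and

$$\sum_{m\ne0}n_m\le10\sqrt T+2\sqrt T\int_0^{\sqrt T}\log(\sqrt T/x)\,dx=10\sqrt T+2T.$$

*The mode $m=0$.* By (3.2), $u$ has at most $2Rr/\pi+1$ zeros. This settles the case $r=0$, so let $r>0$. Differentiating (3.1) shows that $u'$ solves the same equation with $-\operatorname{sech}^2\rho$ in place of $V_m$. Therefore the nontrivial function $y=u'\sqrt{\cosh\rho}$ satisfies

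$$y''+\big(r^2+\tfrac34\operatorname{sech}^2\rho\big)y=0,$$

and $u'$ has at least $2Rr/\pi-1$ zeros. Since $(u'\cosh\rho)'=-Tu\cosh\rho$, Rolle's theorem places a zero of $u$ between any two of them. Thus $n_0=2Rr/\pi+O(1)$. □

**Theorem 3.2.** *For a degenerating family of compact surfaces and all $T>0$,*

$$|N_{M_\ell,0}(T)-G_{\ell,0}(T)|\le C(1+T).$$

*Proof.* Cut $M_\ell$ into $M_\ell^1$ and the $p$ collars $Z$. Let $N^D$ and $N^N$ denote Dirichlet and Neumann counting functions. The min-max principle gives

$$\sum_ZN^D_Z(T)\le N_{M_\ell,0}(T)\le\sum_ZN^N_Z(T)+N^N_{M_\ell^1}(T).$$

The maps (1.4) change Rayleigh quotients by a bounded factor. So the last term is at most $N^N_{M_0^1}(CT)$, which is $O(1+T)$ by Weyl's law on the fixed compact surface $M_0^1$. The widths $2R$ of the collars add up to $\Lambda+O(1)$. Lemma 3.1 now gives $N_{M_\ell,0}(T)=\Lambda r/\pi+O(1+T)$, and Proposition 2.1(b) completes the proof. □

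**Remark 3.3.** For compact surfaces and fixed $T$, the estimate $N_{M_\ell,0}(T)=\Lambda r/\pi+O(1)$ is due to Ji and Zworski [JiZ], following work of Wolpert [Wo] and Hejhal [He]. Cutting off the collars and separating variables is the established method for such estimates; see also [CD] and [Ju]. The passage from $u$ to $u'$ is an instance of the classical Darboux transformation. We have kept track of the dependence on $T$ in order to take Laplace transforms.

## §4. Weak limits of counting functions.

In this section $M_\ell$ may have cusps. Let $\mathcal G_\ell$ be the set of closed geodesics of $M_\ell$ other than the pinching geodesics and their iterates. Let $\mathcal G_0$ be the set of all closed geodesics of $M_0$. Only finitely many elements of $\mathcal G_0$ have length below a given bound.

**Lemma 4.1.** *If $L>0$ is not the length of an element of $\mathcal G_0$, then for every $t>0$*

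$$\lim_{\ell\to0}\sum_{\gamma\in\mathcal G_\ell,\ |\gamma|\le L}h(\gamma,t)=\sum_{\gamma\in\mathcal G_0,\ |\gamma|\le L}h(\gamma,t).$$

*Proof.* A cusp neighborhood contains no closed geodesic, and a collar contains only the iterates of its core. So every $\gamma\in\mathcal G_\ell$ meets $M_\ell^1$. The logarithm of the length of the circles $\rho=\text{const}$ is a $1$-Lipschitz function of $\rho$. Hence, if $|\gamma|\le2L$, then $\gamma$ lies in $M^\varepsilon_\ell$ with $\varepsilon=e^{-L}$. The same holds on $M_0$.

Call a free homotopy class of loops in $M_\ell^\varepsilon$ *essential* if it is nontrivial and contains no loop in the boundary. The surface $M_\ell$, cut open along the pinching geodesics, deformation retracts onto $M_\ell^\varepsilon$. In the cut surface each essential class contains a unique closed geodesic, which minimizes length in the class. This identifies the essential classes with the elements of $\mathcal G_\ell$ that cross no pinching geodesic, and likewise on $M_0$. The map (1.4) therefore matches these elements bijectively with $\mathcal G_0$, and it matches $n$-th iterates with $n$-th iterates.

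Suppose that $\kappa_\ell\le2$ and that one of two matched geodesics has length at most $L$. It lies in the truncated surface, and transporting it by (1.4) shows that its partner is at most $\kappa_\ell$ times as long. The partner then also lies in the truncated surface, and can be transported back. So the ratio of the two lengths is in $[1/\kappa_\ell,\kappa_\ell]$.

For small $\ell$, no element of $\mathcal G_0$ has length in $[L/\kappa_\ell,\kappa_\ell L]$. The two sums then run over matched finite sets, and they converge term by term. □

**Theorem 4.2.** *Let $M_\ell$ be a degenerating family. Suppose that functions $E_\ell\in\mathcal B$ satisfy $\|E_\ell\|\le C$ and*

$$t\mathcal LE_\ell(t)=\mathrm{STr}K_{M_\ell}(t)-\mathrm{DTr}K_{M_\ell}(t),\qquad t>0.\tag{4.1}$$

*Then $E_\ell$ converges weak-$*$ to a function $f\in\mathcal B$ with $t\mathcal Lf(t)=\mathrm{STr}K_{M_0}(t)$.*

*Proof.* Put $H_\ell(t)=\sum_{\gamma\in\mathcal G_\ell}h(\gamma,t)$, so that

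$$t\mathcal LE_\ell(t)=\mathrm{vol}(M_0)K_{\mathbf h}(t,0)+\frac{e^{-t/4}}{(16\pi t)^{1/2}}H_\ell(t).$$

Fix $t$. The bound on $E_\ell$ shows that $H_\ell(2t)$ is bounded independently of $\ell$. Since all terms are positive,

$$0\le\sum_{\gamma\in\mathcal G_\ell,\ |\gamma|>L}h(\gamma,t)\le e^{-L^2/8t}H_\ell(2t),$$

which tends to zero as $L\to\infty$, uniformly in $\ell$. Together with Lemma 4.1 this gives $H_\ell(t)\to H_0(t)$. In other words, $t\mathcal LE_\ell(t)\to\mathrm{STr}K_{M_0}(t)$.

By the Banach–Alaoglu theorem, every sequence $\ell\to0$ has a subsequence along which $E_\ell$ has a weak-$*$ limit $f\in\mathcal B$. Pairing with $e^{-tT}$ gives $t\mathcal Lf(t)=\mathrm{STr}K_{M_0}(t)$. This determines $f$, so the whole family converges. □

**Remark 4.3.** The convergence of the non-pinching part of the trace is known. It was proved for the Selberg zeta function in [He], [Wo] and [Sc], and for the heat trace in [JL]. Lemma 4.1 is a standard argument; compare [GJM], Lemma 3.2. Here the bound on $E_\ell$ controls the long geodesics, so we need no uniform estimate of their number.

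## §5. Counting functions for $w=0$: non-compact case.

We now apply Theorem 4.2 with two copies of $M_\ell$ in the role of the limit surface.

**Theorem 5.1.** *For every degenerating family, the counting functions of $M_\ell$ exist, $t\mathcal LN_{M_\ell,0}(t)=\mathrm{STr}K_{M_\ell}(t)$, and for all $T>0$*

$$|N_{M_\ell,0}(T)-G_{\ell,0}(T)|\le C(1+T).$$

*Proof.* By Theorem 3.2 and the trace formula, we may assume that $M_\ell$ has $q\ge1$ cusps. In its pants decomposition, replace every cusp by a boundary geodesic of length $\eta$, keeping all other lengths and twists. Double the result along its boundary to obtain a compact surface $X=X_{\ell,\eta}$. Let $G_{\eta,0}$ be the series (2.1) for the $q$ new geodesics, each with both orientations.

As $(\ell,\eta)\to0$, the surfaces $X$ degenerate to the disjoint union of $M_0$ and its mirror image. The series (2.1) of this family is $G_{\eta,0}+2G_{\ell,0}$. By Theorem 3.2 there is one constant $C$ such that

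$$\|N_{X,0}-G_{\eta,0}-2G_{\ell,0}\|\le2C\tag{5.1}$$

for all small $\ell$ and $\eta$.

Now fix $\ell$ and let $\eta\to0$. This is another degenerating family, in which only the new geodesics are pinched. Its limit is the disjoint union of $M_\ell$ and its mirror image. The functions $N_{X,0}-G_{\eta,0}$ are bounded in $\mathcal B$ by (5.1). They satisfy (4.1) for this family, by the compact trace formula and Proposition 2.1(a). By Theorem 4.2 they converge weak-$*$ to a function $2f$ with $t\mathcal Lf(t)=\mathrm{STr}K_{M_\ell}(t)$. So by (1.3) the counting functions of $M_\ell$ exist, and $N_{M_\ell,0}=f$ almost everywhere.

Closed balls in $\mathcal B$ are weak-$*$ closed, so (5.1) gives $\|f-G_{\ell,0}\|\le C$. This is the asserted bound for almost all $T$. To obtain it for every $T$, average over $[T,T+\delta]$ and let $\delta\to0$, using $N_{M_\ell,1}=I_1f$ and the continuity of $G_{\ell,0}$. □

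**Remark 5.2.** Opening cusps into short geodesics is a familiar way to compare compact and non-compact surfaces. It is used for small eigenvalues in [BBD]. Here it replaces the non-compact trace formula and the lower bound for the logarithmic derivative of the scattering determinant, on which §5 of [HJL] depends.

## §6. Counting functions for all weights.

*Proof of the Theorem.* Put $E_\ell=N_{M_\ell,0}-G_{\ell,0}$. By Theorem 5.1, Proposition 2.1(a) and (1.3), these functions satisfy the hypotheses of Theorem 4.2, and

$$N_{M_\ell,w}-G_{\ell,w}=I_wE_\ell\qquad\text{for }w>0.$$

a) Let $f$ be the weak-$*$ limit of $E_\ell$. For $w>0$, the function $u\mapsto w(T-u)^{w-1}$ is integrable on $(0,T)$. Hence $I_wE_\ell(T)\to I_wf(T)$, and this limit is $N_{M_0,w}(T)$ by (1.3).

b) For $w=0$ this is Theorem 5.1. For $w>0$, apply (1.2) to $E_\ell$.

c) For $w=0$ this is Proposition 2.1(b). For $w>0$, apply (1.2) to $G_{\ell,0}-\Lambda r/\pi$ and use the beta integral

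$$I_w(r/\pi)(T)=\frac1\pi\int_0^r(r^2-s^2)^w\,ds=\frac{\Gamma(w+1)\,r^{2w+1}}{(4\pi)^{1/2}\,\Gamma(w+3/2)}.\qquad\square$$

**Remark 6.1.** The problem of improving the error term for $0\le w\le3/2$ is raised in §6 of [HJL]. The range $w>0$ in (a) is the largest possible. Indeed, take $T>1/4$ and a compact family along which $\ell$ tends continuously to zero. Then $N_{M_\ell,0}(T)$ is an integer, while $G_{\ell,0}(T)$ varies continuously and tends to infinity. Their difference has no limit. So for $w=0$ the term $O(1)$ in (b) cannot be replaced by a constant plus $o(1)$.

**Remark 6.2.** The only earlier proof of the full theorem known to us is that of [HJL] together with [JL]. The same scheme is followed for elliptic degeneration in [GJ]. Its main input is the bound

$$|\mathrm{STr}K_{M_\ell}(t+is)-\mathrm{DTr}K_{M_\ell}(t+is)|\le C_t(1+|s|)^{3/2},$$

uniformly in $\ell$, whose exponent causes the restriction $w>3/2$. The individual tools used above are classical, as Remarks 3.3, 4.3 and 5.2 record. What we have not found in the literature is the observation that the Ji–Zworski estimate, with control in $T$, yields both part (a) and the non-compact case by weak compactness.
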